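# A short proof of the Guo–Skiba theorem on the intersection of $\mathfrak F$-maximal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Skiba determined the hereditary saturated formations $\mathfrak F$ for which the $\pi\mathfrak F$-hypercentre of every finite group is the intersection of its $\mathfrak F$-maximal subgroups. We give a direct proof, with no induction and no minimal counterexample. Both inclusions come from showing that a suitable residual is a $p'$-group. The converse needs only a regular wreath product.

## 1. The theorem

All groups are finite. A *formation* is a class of groups closed under quotients and subdirect products. If $\mathfrak F$ is a non-empty formation, $G^{\mathfrak F}$ is the smallest normal subgroup of $G$ with quotient in $\mathfrak F$. The formation is *hereditary* if it is closed under subgroups, and *saturated* if $G/\Phi(G)\in\mathfrak F$ implies $G\in\mathfrak F$.

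We write $\pi(\mathfrak F)$ for the set of primes dividing the order of some group in $\mathfrak F$. The class of nilpotent groups is $\mathfrak N$, and $\mathfrak G_{\pi'}\mathfrak F$ is the class of groups $G$ such that $G^{\mathfrak F}$ is a $\pi'$-group. By a *$p$-factor* we mean a chief factor, abelian or not, of order divisible by $p$.

The theorem is stated in terms of the *canonical local satellite* $F$ of a non-empty saturated formation $\mathfrak F$ [3, IV, 3.8 and 4.6]. This is the unique family of formations $F(p)$, indexed by the primes, such that:

* **(F1)** $X\in\mathfrak F$ if and only if $X/C_X(S)\in F(p)$ for every prime $p$ and every $p$-factor $S$ of $X$.
* **(F2)** $F(p)\subseteq\mathfrak F$.
* **(F3)** If $P$ is a normal $p$-subgroup of $X$ and $X/P\in F(p)$, then $X\in F(p)$.

A group is *$F(p)$-critical* if it is not in $F(p)$ but all its proper subgroups are. Every group outside $F(p)$ has an $F(p)$-critical subgroup. We say that $\mathfrak F$ satisfies the *$\pi$-boundary condition* if it contains every $F(p)$-critical group for every $p\in\pi$.

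A chief factor $S$ of $G$ is *$\mathfrak F$-central* if $S\rtimes(G/C_G(S))\in\mathfrak F$. The *$\pi\mathfrak F$-hypercentre* $Z_{\pi\mathfrak F}(G)$ is the product of the normal subgroups $N$ such that, for all $p\in\pi$, every $p$-factor of $G$ below $N$ is $\mathfrak F$-central. It has this property itself, since a chief factor below $N_1N_2$ is $G$-isomorphic to one below $N_1$ or $N_2$.

Finally, $\operatorname{Int}_{\mathfrak F}(G)$ is the intersection of the *$\mathfrak F$-maximal* subgroups of $G$, that is, the subgroups maximal among those in $\mathfrak F$. It is normal in $G$.

**Theorem A** (Guo–Skiba [4]). *Let $\mathfrak F$ be a hereditary saturated formation and let $\varnothing\ne\pi\subseteq\pi(\mathfrak F)$. Then*
$$Z_{\pi\mathfrak F}(G)=\operatorname{Int}_{\mathfrak F}(G)\quad\text{for every group }G$$
*if and only if $\mathfrak N\subseteq\mathfrak F=\mathfrak G_{\pi'}\mathfrak F$ and $\mathfrak F$ satisfies the $\pi$-boundary condition.*

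The class of all groups is excluded in [4], but we do not need to exclude it.

## 2. Previous work and what is new

Baer [1] proved the equality for $\mathfrak F=\mathfrak N$. Skiba [8] proved Theorem A for the ordinary $\mathfrak F$-hypercentre, answering a question of Shemetkov.

The proof of the general theorem in [4] follows the same plan as Skiba's. Sufficiency is a nine-step analysis of a minimal counterexample. It rests on lists of rules for the behaviour of $\operatorname{Int}_{\mathfrak F}$ and $Z_{\pi\mathfrak F}$ in subgroups and quotients. Necessity uses the structure of a second minimal counterexample and the existence of a faithful simple module. I know of no shorter proof of the full theorem in the literature.

There are, however, direct results on the chief factors below $\operatorname{Int}_{\mathfrak F}(G)$. Beidleman and Heineken [2] characterised them for soluble $G$. Murashka and Kuptsova [7, Theorem 5 and its corollaries] did so for all $G$, within a theory of weak $\mathfrak F$-subnormalizers. Their characterisation contains statement $(*)$ of Step 1 below, and so gives a quick route to one inclusion. A statement of the same kind appears earlier inside proofs of Murashka ([5, §4], see also [6]), where it is obtained from the action of $\mathfrak F$-maximal subgroups, treating abelian and non-abelian factors separately. I claim no novelty for $(*)$ or for that strategy.

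What is new is a short proof of the whole of Theorem A that assumes none of these results. It is organised around the residuals $X^{F(p)}$.

1. **The inclusion $\operatorname{Int}_{\mathfrak F}\le Z_{\pi\mathfrak F}$** reduces to one commutator inclusion, which handles abelian and non-abelian factors together.
2. **The inclusion $Z_{\pi\mathfrak F}\le\operatorname{Int}_{\mathfrak F}$** follows from the same two-line lemma on residuals, together with $X^{\mathfrak F}\le X^{F(p)}$.
3. **The boundary condition** is obtained by applying the equality to $C_p\wr A$ for an arbitrary critical group $A$. No structural information about $A$ and no faithful simple module is needed.

No rule for $\operatorname{Int}_{\mathfrak F}$ or $Z_{\pi\mathfrak F}$ in subgroups or quotients is used. Beyond (F1)–(F3) and elementary group theory, we quote one textbook fact [3, A, 13.8(a)]:

> The intersection of the centralisers of the $p$-factors of a group $X$ is $O_{p',p}(X)$.

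Here $O_{p',p}(X)/O_{p'}(X)=O_p(X/O_{p'}(X))$. By the Jordan–Hölder theorem, it suffices to use the $p$-factors in one chief series.

## 3. Four standard facts

These facts are well known. We prove them so that the argument is complete.

Let $\mathfrak F$ be a hereditary saturated formation and let $p\in\pi(\mathfrak F)$. By (F1), $F(p)$ is non-empty, so we may put
$$R_p(X)=X^{F(p)}.$$
For a group $A$, let $W_p(A)=V\rtimes A\cong C_p\wr A$, where $V=\mathbb F_pA$ is the regular module. Since $A$ acts faithfully, $V$ is its own centraliser in $W_p(A)$.

**Lemma 1.** *If $R_p(X)$ centralises every $p$-factor in some chief series of $X$, then $R_p(X)$ is a $p'$-group. By (F1), this applies to every $X\in\mathfrak F$.*

*Proof.* We have $R_p(X)\le O_{p',p}(X)$, so $X/O_{p',p}(X)\in F(p)$. By (F3), $X/O_{p'}(X)\in F(p)$. ∎

**Lemma 2.** *$F(p)$ is hereditary. Hence $R_p(X)\le R_p(G)$ whenever $X\le G$.*

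*Proof.* Let $B\le A\in F(p)$. Then $W_p(A)\in F(p)\subseteq\mathfrak F$, so its subgroup $VB$ lies in $\mathfrak F$. By Lemma 1, $R_p(VB)$ is a normal $p'$-subgroup of $VB$. It therefore centralises $V$, and so is trivial. Thus $VB$ and its quotient $B$ lie in $F(p)$. ∎

**Lemma 3.** *A $p$-factor $S$ of $G$ is $\mathfrak F$-central if and only if $G/C_G(S)\in F(p)$.*

*Proof.* Put $A=G/C_G(S)$ and $Y=S\rtimes A$. Then $S$ is minimal normal in $Y$. Since $A$ contains the inner automorphisms of $S$, we have $Y/C_Y(S)\cong A\cong Y/S$.

If $Y\in\mathfrak F$, then $A\in F(p)$ by (F1). If $A\in F(p)$, then $Y\in F(p)\subseteq\mathfrak F$: use (F3) when $S$ is abelian, and $S\cap C_Y(S)=1$ otherwise. ∎

**Lemma 4.** *Every $\mathfrak F$-subgroup $B$ of a quotient $G/N$ lies in $MN/N$ for some $\mathfrak F$-maximal subgroup $M$ of $G$.*

*Proof.* Choose $U\le G$ minimal with $UN/N=B$. A maximal subgroup of $U$ not containing $U\cap N$ would also map onto $B$, so $U\cap N\le\Phi(U)$. By saturation, $U\in\mathfrak F$. Take $M\ge U$. ∎

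## 4. Proof of Theorem A

### Sufficiency

Assume that $\mathfrak F=\mathfrak G_{\pi'}\mathfrak F$ and that the $\pi$-boundary condition holds. Let $G$ be a group, and put $I=\operatorname{Int}_{\mathfrak F}(G)$ and $Z=Z_{\pi\mathfrak F}(G)$.

**Step 1: $I\le Z$.** Let $p\in\pi$, let $H/K$ be a $p$-factor of $G$ with $H\le I$, and put $C=C_G(H/K)$. We first show, without using either assumption, that
$$\text{every $\mathfrak F$-subgroup of $G/C$ lies in $F(p)$.}\tag{$*$}$$

Let $M$ be $\mathfrak F$-maximal in $G$. Both $H$ and $R_p(M)$ are normal subgroups of $M$, and $R_p(M)$ is a $p'$-group by Lemma 1. Hence
$$[H,R_p(M)]\le H\cap R_p(M)\le O_{p'}(H)\le K,$$
where the last inclusion holds because $H/K$ is a $p$-factor of $G$. Thus $R_p(M)\le C$, that is, $MC/C\in F(p)$. Now $(*)$ follows from Lemmas 4 and 2.

An $F(p)$-critical subgroup of $G/C$ would lie in $\mathfrak F$ by the boundary condition, and hence in $F(p)$ by $(*)$, which is absurd. So $G/C\in F(p)$, and $H/K$ is $\mathfrak F$-central by Lemma 3. Therefore $I\le Z$.

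**Step 2: $Z\le I$.** Let $M$ be $\mathfrak F$-maximal in $G$, put $X=ZM$, and let $p\in\pi$. Take a chief series of $X$ that passes through the terms of a $G$-chief series of $Z$.

The $p$-factors above $Z$ are centralised by $R_p(X)$, because $X/Z\in\mathfrak F$. Each $p$-factor of the series below $Z$ is a section of an $\mathfrak F$-central $p$-factor of $G$. It is centralised by $R_p(G)$ by Lemma 3, and hence by $R_p(X)$ by Lemma 2. So $R_p(X)$ is a $p'$-group by Lemma 1.

By (F2), $X^{\mathfrak F}\le R_p(X)$ for every $p\in\pi$. Thus $X^{\mathfrak F}$ is a $\pi'$-group, and $X\in\mathfrak G_{\pi'}\mathfrak F=\mathfrak F$. The maximality of $M$ gives $Z\le M$. Therefore $Z\le I$.

### Necessity

Assume that $Z_{\pi\mathfrak F}(G)=\operatorname{Int}_{\mathfrak F}(G)$ for every group $G$.

**Step 3: $\mathfrak N\subseteq\mathfrak F=\mathfrak G_{\pi'}\mathfrak F$.** Suppose that $G^{\mathfrak F}$ is a $\pi'$-group. Then $G^{\mathfrak F}\le Z_{\pi\mathfrak F}(G)=\operatorname{Int}_{\mathfrak F}(G)$. By Lemma 4, some $\mathfrak F$-maximal subgroup $M$ satisfies $G=MG^{\mathfrak F}=M$. Hence $\mathfrak G_{\pi'}\mathfrak F=\mathfrak F$.

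In particular, $\mathfrak F$ contains all $q$-groups for $q\notin\pi$. It contains all $q$-groups for $q\in\pi$ by (F3) and (F2). Taking direct products gives $\mathfrak N\subseteq\mathfrak F$.

**Step 4: the $\pi$-boundary condition.** Let $p\in\pi$, and suppose that $A$ is $F(p)$-critical but $A\notin\mathfrak F$. Put $G=W_p(A)=V\rtimes A$.

Let $M$ be $\mathfrak F$-maximal in $G$. Its image in $G/V\cong A$ lies in $\mathfrak F$, so it is a proper subgroup and lies in $F(p)$. By (F3), $MV\in F(p)\subseteq\mathfrak F$, so $V\le M$. Consequently
$$V\le\operatorname{Int}_{\mathfrak F}(G)=Z_{\pi\mathfrak F}(G).$$

Each composition factor $S$ of the $A$-module $V$ is therefore an $\mathfrak F$-central $p$-factor of $G$. By Lemma 3, $A/C_A(S)\cong G/C_G(S)\in F(p)$, so $R_p(A)$ acts trivially on $S$. Thus $R_p(A)$ acts faithfully on $V$ by unitriangular matrices over $\mathbb F_p$, and is a $p$-group. By (F3), $A\in F(p)$, a contradiction.

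This completes the proof of Theorem A. ∎

## 5. The companion theorems

The same argument gives Theorems B and C of [4]. Nothing in this section is needed for Theorem A. Let $\mathfrak F$ and $\pi$ be as in that theorem.

**Theorem B.** *The equality $Z_{\pi\mathfrak F}(G)=\operatorname{Int}_{\mathfrak F}(G)$ holds for all soluble $G$ if and only if $\mathfrak F$ contains every soluble group that lies in $\mathfrak G_{\pi'}\mathfrak F$ or is $F(p)$-critical for some $p\in\pi$. In that case $\mathfrak N\subseteq\mathfrak F$.*

*Proof.* Steps 1 and 2 apply the hypotheses only to sections of $G$. Step 3 applies the equality only to the given group. Step 4 applies it only to $W_p(A)$, which is soluble when $A$ is. ∎

For a formation of soluble groups this is [4, Theorem B]. The words "boundary condition" in the arXiv statement are to be read as "$\pi$-boundary condition", as in the proof given there.

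**Theorem C.** *Let $\mathfrak L\supseteq\mathfrak F$ be a hereditary saturated formation with canonical local satellite $L$.*

*(a) Suppose that $\mathfrak L=\mathfrak G_{\pi'}\mathfrak L$ and that, for all $p\in\pi$, every $F(p)$-critical group in $\mathfrak L$ lies in $\mathfrak F$. Then $\operatorname{Int}_{\mathfrak F}(G)\le\operatorname{Int}_{\mathfrak L}(G)$ for all $G$.*

*(b) Suppose that, for all $p\in\pi$, every (soluble) $L(p)$-critical group lies in $\mathfrak F$. Then $\mathfrak N\subseteq\mathfrak L$, and $\operatorname{Int}_{\mathfrak F}(G)\le Z_{\pi\mathfrak L}(G)$ for all (soluble) $G$.*

*Proof.* Let $p\in\pi$. The proof of Lemma 2 shows that $A\in F(p)$ if and only if $W_p(A)\in\mathfrak F$, and likewise for $\mathfrak L$. Hence $F(p)\subseteq L(p)$. Let $S$ be any $p$-factor of $G$ below $I=\operatorname{Int}_{\mathfrak F}(G)$, and put $C=C_G(S)$.

(a) Let $U$ be $\mathfrak L$-maximal in $G$ and put $X=IU$. By the hypothesis and $(*)$, the $\mathfrak L$-group $UC/C$ has no $F(p)$-critical subgroup, so it lies in $F(p)\subseteq\mathfrak F$. By Lemma 4, $U\le MC$ for some $\mathfrak F$-maximal $M$. Since $I\le M$, we get $XC/C\le MC/C$, and so $XC/C\in F(p)\subseteq L(p)$ by $(*)$.

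Thus $X^{L(p)}$ centralises every such $S$. It also centralises the $p$-factors of $X/I\in\mathfrak L$. As in Step 2, $X^{L(p)}$ is a $p'$-group for every $p\in\pi$, so $X\in\mathfrak L$ and $I\le U$.

(b) An $L(p)$-critical subgroup of $G/C$ would lie in $\mathfrak F$, and hence in $F(p)\subseteq L(p)$ by $(*)$. So $G/C\in L(p)$, and $S$ is $\mathfrak L$-central by Lemma 3.

Finally, a group of prime order $q$ either lies in $L(p)$ or is $L(p)$-critical, so it lies in $\mathfrak L$. Hence $L(q)$ is non-empty and contains all $q$-groups. This gives $\mathfrak N\subseteq\mathfrak L$. ∎
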